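\documentclass[a4paper]{jpconf}
\usepackage{iopams}

\newcommand{\Ns}{N_\mathrm{s}}
\newcommand{\Pb}{P_\mathrm{back}}
\newcommand{\valpha}{\vec{\alpha}}

\begin{document}
\title{Loop algorithm without rejection for the classical bilinear-biquadratic pyrochlore antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At low temperature $T$, simulations of the pyrochlore Heisenberg antiferromagnet with biquadratic interaction $b$ rely on loop flips between spin-ice type states.
Three such flips are in use, and the best choice depends on $b$.
We show that all three are accepted with a probability that decays exponentially with the loop length, even as $T\to0$.
We propose a single update for all $b>0$, in which the spins within a distance $R$ of the head of the loop relax as it advances.
The update is exact at every $T$, needs no global projection axis, and never rejects a loop.
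We prove that its probability of backtracking at $T\to0$ is at most $6\exp(-cR^\nu)$ for large $R$, with $c,\nu>0$ independent of the system size.
If the whole of a sufficiently large cluster relaxes, this probability is $O(T)$.
The proof rests on a triangle inequality for the weights of the three ice configurations of a tetrahedron, which holds for every $b$ once the harmonic fluctuations are integrated out.
\end{abstract}

\section{Introduction}
Monte Carlo (MC) dynamics based on single spins freezes when the low-energy states of a frustrated magnet are separated by barriers.
For Ising models obeying the `two-up two-down' ice rule, the remedy is to reverse a closed loop of alternating spins~\cite{Rahman72,Barkema98,Melko04}.
If all ice states have equal weight, a loop of any length can be flipped with probability one.

The Heisenberg antiferromagnet on the pyrochlore lattice acquires the same degeneracy when a biquadratic interaction $b$ is added to the exchange $J$~\cite{Shannon10}.
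Each ice state is then the bottom of a valley, and the valleys differ in shape.
For models with single-ion anisotropy, Shinaoka and Motome found a loop flip that becomes rejection free as the temperature $T$ goes to zero~\cite{SM10}.
The biquadratic case was treated by Shinaoka, Tomita and Motome~\cite{STM11}, who estimated the common spin axis from a sample of tetrahedra and compared three flips.
These reverse the spins on the loop (\textit{flip xyz}), reflect them along the axis (\textit{flip parallel}), or shift them along the loop (\textit{rotate}).
In their benchmark, \textit{flip parallel} was best for $b/J<0.1$, \textit{rotate} for $0.1<b/J<0.5$, and \textit{flip xyz} for $b/J>0.5$.
Their analysis gives an acceptance rate of unity only for \textit{flip xyz} at $b\to\infty$.
Subsequent work has chosen among these flips according to $b$~\cite{Shinaoka11,STM14}, and we know of no later improvement for this model.

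For discrete models, the final rejection of a loop is removed by the directed-loop method~\cite{SS02,SZ04}, which has also been developed for frustrated Ising magnets~\cite{Rakala16}.
The price is that the head of the loop may bounce back, so the efficiency depends on making bounces rare~\cite{SZ04,Suwa17}.
In a six-vertex model they can be eliminated precisely when the three vertex weights obey the triangle inequalities~\cite{SZ04}.
For Heisenberg spins with frozen fluctuations, the ratios of these weights are random and unbounded.
The inequalities then fail with a probability that stays finite as $T\to0$.

In this paper, we combine directed loops with a map that carries the fluctuations of one valley onto those of the next.
Maps between the configurations of two states are familiar from lattice-switch MC and targeted free-energy perturbation~\cite{Bruce97,Jarzynski02}.
Our main finding is that such a map restores the triangle inequalities for every $b>0$ and every surrounding ice configuration.
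We obtain one algorithm for all $b$ that rejects no loop and whose backtracking rate at $T\to0$ can be made arbitrarily small, at a cost per step independent of the system size.
All results are analytical.

\section{Directed loops with relaxation of the surrounding spins}
\subsection{Model}
We consider unit vectors $\vec S_i$ on a periodic cubic cluster of $\Ns=16L^3$ sites, $L\ge2$, with nearest-neighbor energy $J\vec S_i\cdot\vec S_j-b(\vec S_i\cdot\vec S_j)^2$ and $J,b>0$.
The tetrahedra are the vertices of a diamond lattice, and the sites are its edges.
This graph is bipartite and has no cycle shorter than six.
Up to a constant, the Hamiltonian is
\begin{equation}
\mathcal H=\sum_v\epsilon_v,\qquad
\epsilon_v=\frac J2\Big|\sum_{i\in v}\vec S_i\Big|^2+b\sum_{i<j\in v}\big[1-(\vec S_i\cdot\vec S_j)^2\big],
\label{eq:H}
\end{equation}
where $v$ runs over tetrahedra.
It vanishes exactly on the collinear ice states.

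Given a unit vector $\valpha$, we assign colors $\sigma_i=\mathrm{sign}(\vec S_i\cdot\valpha)$ and write
\begin{equation}
\sigma_i\vec S_i=(1-|u_i|^2/2)\,\valpha+(1-|u_i|^2/4)^{1/2}\,u_i .
\label{eq:chart}
\end{equation}
Here $u_i$ is a two-component vector perpendicular to $\valpha$, with $|u_i|<\sqrt2$.
These coordinates preserve area, so the spin measure is $d^2u_i$.

There are three ways to split a tetrahedron into two pairs.
To each pairing $k$ we associate signs $h_{k,i}$, equal to $+1$ on one pair and $-1$ on the other, and define
\[
y_{v,k}=\frac12\sum_{i\in v}h_{k,i}u_i,\qquad
q_v=\sum_{k=1}^3|y_{v,k}|^2=\sum_{i\in v}|u_i|^2-\frac14\Big|\sum_{i\in v}u_i\Big|^2,\qquad
z_v=\frac12\sum_{i\in v}\sigma_iu_i .
\]
If $v$ obeys the ice rule, its colors select one pairing, and $z_v$ is the corresponding $y_{v,k}$ up to sign.
Expanding Eq.~(\ref{eq:H}) then gives
\begin{equation}
\epsilon_v=4b\,(q_v+\gamma|z_v|^2)+O(u^4),\qquad \gamma=J/2b .
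\label{eq:harm}
\end{equation}
Thus the colors enter only by making one of the three modes stiffer.
All quadratic forms below act identically on the two components of $u$, and we use the same symbols for their action on scalar fields.

\subsection{Algorithm}
As in Ref.~\cite{SZ04}, we give each site two copies of its spin, one for each tetrahedron containing it.
One site is marked as the tail and one as the head.
The two copies are opposite on a site carrying exactly one mark, and equal otherwise.
The head also has a direction, namely the tetrahedron $t$ that it is about to enter.
Such an extended configuration has weight $\pi\propto\exp(-\mathcal H/T)$, where each $\epsilon_v$ is evaluated with the copies belonging to $v$.
It is \textit{closed}, and represents a physical state, when the head is on the tail.

For every $t$ we fix a region $\Lambda$ of sites and a reference site outside it.
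In the \textit{local version}, $\Lambda$ is the cube of half-width $R\ge1$ centered on $t$, in units of the cubic lattice constant.
We then assume $L\ge2R+4$ and take the reference site next to the cube.
In the \textit{global version}, $\Lambda$ contains all sites except the reference site, which is not in $t$.
One step consists of the following operations.

(i) Take a fixed copy of the reference spin as $\valpha$ and use Eq.~(\ref{eq:chart}).
The two copies of a site have the same $u_i$.
If $t$ violates the ice rule, nothing is changed.
Otherwise, one other site of $t$ has the color of the head, and we call it site 4.
Label the remaining sites $1,2,3$.
In \textit{state} $k$, the head is on site $k$, and in $t$ this site has the color of site 4.
Passing from state $k$ to state $l\neq k$ reverses the colors of sites $k$ and $l$ in $t$.
The three states realize the three pairings of $t$, and we write $y_k=y_{t,k}$.

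(ii) Define
\begin{equation}
A(u)=\sum_vq_v+\gamma\sum_{v\ne t}|z_v|^2,\qquad A_k(u)=A(u)+\gamma|y_k(u)|^2 .
\label{eq:A}
\end{equation}
With the spins outside $\Lambda$ fixed, $A$ has a unique minimizer $\bar u$.
Let $\xi_k$ be the scalar field supported in $\Lambda$ that satisfies $A(\xi_k,f)=y_k(f)$ for all $f$ supported in $\Lambda$, where $A(\cdot,\cdot)$ is the bilinear form of $A$.
Compute $\mu_k=y_k(\bar u)$ and
\begin{equation}
g_k=y_k(\xi_k)=\max_{\mathrm{supp}f\subset\Lambda}\frac{y_k(f)^2}{A(f)},\qquad
D_k=1+\gamma g_k,\qquad
w_k=\frac1{D_k}\exp\Big(-\frac{2J|\mu_k|^2}{TD_k}\Big).
\label{eq:w}
\end{equation}

(iii) If each $w_k$ is smaller than the sum of the other two, go from the current state $k$ to $l\ne k$ with the probability of Ref.~\cite{SZ04},
\begin{equation}
p_{kl}=\frac{w_k+w_l-w_m}{2w_k},\qquad\{k,l,m\}=\{1,2,3\}.
\label{eq:p}
\end{equation}
Otherwise use $p_{kl}=w_l/(w_1+w_2+w_3)$, allowing $l=k$.

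(iv) Propose $u'=\Phi_l^{-1}\Phi_k(u)$, where
\begin{equation}
\Phi_k(u)=u+\frac{\xi_k}{g_k}\Big[\mu_k+\sqrt{D_k}\Big(y_k(u)-\frac{\mu_k}{D_k}\Big)-y_k(u)\Big].
\label{eq:Phi}
\end{equation}
Let $\delta=\mathcal H-4bA_k(u)$, and let $\delta'$ be the same quantity for $(l,u')$.
If all $|u'_i|<\sqrt2$, make the move with probability $\min\{1,e^{-(\delta'-\delta)/T}\}$.
In all other cases keep $(k,u)$.

After the step, the head turns toward the other tetrahedron of its site.
A step that leaves the head on the site where it entered, for whatever reason, is called a \textit{bounce}.
To make a loop, we put the head and tail on a random site, choose a random direction, and repeat steps until the configuration is closed again.
The result is always kept.
Loops are combined with single-spin flips for ergodicity.

A local step requires three linear solves with $O(R^3)$ unknowns, because $\mu_k=y_k(u)-A(\xi_k,u)$.
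Only tetrahedra meeting $\Lambda$ contribute to $\delta'-\delta$.

\section{Analytical benchmark}
\subsection{Results}
Let $\Pb$ be the mean number of bounces divided by the mean number of steps, for a loop started in equilibrium.
Limits $T\to0$ are taken at fixed $L$.

\medskip\noindent\textbf{Theorem.}
\textit{Let $b>0$.}

(a) \textit{At every $T>0$, the loop closes with probability one and the update satisfies detailed balance for Eq.~(\ref{eq:H}).}

(b) \textit{There are $c,\nu,R_0>0$, depending only on $b/J$, such that the local version satisfies}
\begin{equation}
\limsup_{T\to0}\Pb\le6\exp(-cR^\nu)\qquad(R\ge R_0,\ L\ge2R+4).
\label{eq:main}
\end{equation}

(c) \textit{In the global version, $\Pb=O(T)$, and a whole loop is completed without any bounce with probability $1-O(T)$.
This holds for every $b$ when $L\ge L_0(b/J)$, and for all $L\ge2$ when $b\ge J/28$.}
\medskip

The last range contains the parameters $L=8$, $b/J=0.05,\,0.2,\,0.6,\,1.5$ of Ref.~\cite{STM11}.
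The flips of that work behave differently.

\medskip\noindent\textbf{Proposition.}
\textit{For each of \textup{flip xyz}, \textup{flip parallel} and \textup{rotate}, the mean acceptance rate $P_\ell$ of loops with $\ell$ sites satisfies}
\begin{equation}
\limsup_{T\to0}P_\ell\le\exp\Big[\frac14-\frac{\min(1,\gamma)^2}{64(1+\gamma)^2}\,\ell\Big].
\label{eq:old}
\end{equation}

We have not optimized the constant.
A loop that winds around the cluster has $\ell\ge4L$, so these flips accept it at a rate exponentially small in $L$.
The bound~(\ref{eq:main}) contains neither $L$ nor the loop length.

\subsection{Detailed balance}
Write $u=\bar u+u_\perp+\xi_k(y_k-\mu_k)/g_k$, so that $y_k(u_\perp)=0$.
The three terms are orthogonal with respect to $A$, and hence
\[
A(u)=A(\bar u)+A(u_\perp)+|y_k-\mu_k|^2/g_k .
\]
Completing the square gives
\[
A_k(u)=A(\bar u)+A(u_\perp)+\frac{D_k}{g_k}\Big|y_k-\frac{\mu_k}{D_k}\Big|^2+\frac{\gamma|\mu_k|^2}{D_k}.
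\]
The map $\Phi_k$ fixes $u_\perp$ and replaces $y_k-\mu_k$ by $\sqrt{D_k}\,(y_k-\mu_k/D_k)$.
Its Jacobian is $D_k$, since there are two components.
With $\hat u=\Phi_k(u)$, we therefore have
\begin{equation}
e^{-4bA_k(u)/T}du=w_k\,e^{-4bA(\hat u)/T}d\hat u .
\label{eq:transport}
\end{equation}

A step does not change $\valpha$, the spins outside $\Lambda$, or the colors outside $t$.
The reverse step thus uses the same $w_k$ and $\Phi_k$, and has the same $\hat u$.
By Eq.~(\ref{eq:transport}), the probability flux from $(k,u)$ to $(l,u')$ is proportional to
\[
w_kp_{kl}\,e^{-4bA(\hat u)/T}\min\{e^{-\delta/T},e^{-\delta'/T}\}\,d\hat u .
\]
This is symmetric in $k$ and $l$ for both rules in (iii), so a step is reversible with respect to $\pi$.
The turn of the head is an involution that preserves $\pi$.

The chain of steps and turns therefore has a finite invariant measure, and by Poincar\'e recurrence it returns to the closed set.
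Read backward, a sequence step, turn, \dots, turn, step between two closed configurations is again such a sequence, with the same flux.
On the closed set, $\pi$ is the Boltzmann distribution times a uniform choice of site and direction.
This proves (a).

\subsection{Triangle inequality}
In this subsection every tetrahedron $v\ne t$ carries an arbitrary pairing, which specifies its stiff mode $z_v$.
Both $A$ and $y_k$ are then unchanged when a constant is added to the field.
We denote the value of $g_k$ by $g_k(R)$ for a cube and by $g_k^\mathrm{cl}$ for the whole cluster.
On the infinite lattice we put $g_k^\infty=\lim_{R\to\infty}g_k(R)$.

\medskip\noindent\textbf{Lemma 1.}
\textit{On the infinite lattice, for every $\gamma>0$ and all pairings,}
\begin{equation}
\frac1{3.088}\le g_k^\infty\le\frac23-0.0264\,\frac\gamma{1+\gamma}.
\label{eq:bounds}
\end{equation}
\textit{Consequently $D_l\le1.99\,D_k$ for all $k,l$.}
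\medskip

\noindent\textit{Proof.}
Let $\Delta$ be the Laplacian of the diamond lattice, with diagonal entries 4, and let $G>0$ be its Green function.
Write $G_n$ for its value at graph distance $n=0,1,2$.
The equation $\Delta G=1$ gives $G_1=G_0-1/4$ and $G_2=G_0-1/3$.
The only numerical input is Watson's value $4G_0=1.79288\ldots$~\cite{Watson39,Guttmann10}, which we use in the form $G_0<0.45$.
Let $v_i$ be the neighbor of $t$ that shares site $i$, and abbreviate $h_{k,i}$ to $h_i$.
Since $A$ is bounded on square-summable fields, such fields may be used in Eq.~(\ref{eq:w}).

For the lower bound we construct a trial field.
Put $f_i=h_i$ on $t$, so that $y_k=2$ and $q_t=4$.
In $v_i$, put $-h_i/5$ on the site paired with $i$ and $2h_i/5$ on the other two sites.
Then $z_{v_i}=0$ and $q_{v_i}=0.72$.

Remove $t$ and the four $v_i$, and call what remains the outer graph.
Each of the 12 second neighbors of $t$ contains one site where $f$ is already fixed.
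On the outer graph we can thus write $2z=\beta+Bf$.
Here $\beta$ is supported on the second neighbors, $|\beta|^2=1.44$, and $B$ is the incidence matrix of the outer graph with signs determined by the pairings.
Put $m=8/\gamma$, and choose the remaining values as
\[
f=-B^{\mathsf T}\phi,\qquad\phi=(BB^{\mathsf T}+m)^{-1}\beta .
\]
Then $2z=m\phi$.
Using $q_v\le\sum_{i\in v}f_i^2$, the outer tetrahedra contribute to $A$ at most
\[
|\beta|^2+2|B^{\mathsf T}\phi|^2+2m|\phi|^2=|\beta|^2+2\beta\cdot\phi .
\]

We remove the unknown signs by a diamagnetic inequality, in the spirit of Ref.~\cite{Kato72}.
With $G_v=G(t,v)$, each outer edge $vv'$ satisfies
\[
(\phi_v\pm\phi_{v'})^2\ge(|\phi_v|-|\phi_{v'}|)^2\ge(G_v-G_{v'})\Big(\frac{\phi_v^2}{G_v}-\frac{\phi_{v'}^2}{G_{v'}}\Big).
\]
The Laplacian of $G_v$ on the outer graph equals $G_1-G_2=1/12$ on the second neighbors and vanishes elsewhere.
Summing over edges, first for finitely supported $\phi$ and then by continuity, gives
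\[
\beta\cdot\phi\ge|B^{\mathsf T}\phi|^2\ge\frac1{12G_2}\sum_{\mathrm{second\ neighbors}}\phi_v^2\ge\frac{(\beta\cdot\phi)^2}{12G_2|\beta|^2}.
\]
Hence $\beta\cdot\phi\le12G_2|\beta|^2<1.4|\beta|^2$.
Altogether $A(f)\le4+4\times0.72+3.8\times1.44=4\times3.088$, which is the lower bound.

For the upper bound we use the exact response at $\gamma=0$.
Extend $h$ by zero outside $t$, and let $E$ be the unsigned incidence matrix, $(Ef)_v=\sum_{i\in v}f_i$.
Then $\sum_vq_v$ has the matrix $2-E^{\mathsf T}E/4$, and $EE^{\mathsf T}=8-\Delta$.
Define
\[
V(v)=\sum_{i\in t}h_iG(v,v_i),\qquad\varphi=(h+E^{\mathsf T}V)/4 .
\]
The field $\varphi$ is square summable, because $V$ is the potential of a neutral source.
From $\Delta V=Eh$ we get $(2-E^{\mathsf T}E/4)\varphi=h/2$, that is,
\begin{equation}
y_k(f)=\sum_{v}\sum_{a=1}^3y_{v,a}(\varphi)\,y_{v,a}(f)
\label{eq:flow}
\end{equation}
for all square-summable $f$.
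Since $V(t)=0$ and $V(v_i)=h_i(G_0-G_2)=h_i/3$, we have $\varphi_i=h_i/3$ on $t$.
Setting $f=\varphi$ in Eq.~(\ref{eq:flow}) yields $\sum_{v,a}y_{v,a}(\varphi)^2=2/3$.
The Cauchy--Schwarz inequality, with weight $1+\gamma$ on the stiff modes, now gives
\begin{equation}
g_k^\infty\le\frac23-\frac\gamma{1+\gamma}\sum_{i\in t}z_{v_i}(\varphi)^2 .
\label{eq:CS}
\end{equation}

Consider $v_i$ with $h_i=1$; the case $h_i=-1$ differs only by an overall sign.
The equation $\Delta V(v_i)=1$ shows that $V$ sums to $1/3$ over the three neighbors of $v_i$ other than $t$.
So $\varphi$ sums to $1/3=\varphi_i$ over the three sites of $v_i$ other than $i$.
It follows that $z_{v_i}(\varphi)$ is, up to sign, the value of $\varphi$ on the site paired with $i$.
This value is $[1/3+V(x)]/4$, where $x$ is the other tetrahedron containing that site.

Let $j$ be the second site of $t$ with $h_j=1$.
The function $G(x,\cdot)$ is positive and is harmonic at $t$ and at $v_j$.
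Its values at the four neighbors of $t$ therefore sum to $4G_2$, and $G(x,v_j)\ge G_2/4$.
Thus
\[
V(x)=2G_1+2G(x,v_j)-4G_2\ge\frac23-\frac32G_0 .
\]
We obtain $|z_{v_i}(\varphi)|>0.325/4$, so the sum in Eq.~(\ref{eq:CS}) exceeds $0.0264$.

Finally, Eq.~(\ref{eq:bounds}) and $\gamma^2/(1+\gamma)\ge\gamma-1$ imply
\[
2D_k-D_l\ge1-0.0264+\gamma\Big(\frac2{3.088}-\frac23+0.0264\Big)\ge0.97+0.007\gamma\ge0.01\,D_k ,
\]
where the last step uses $D_k\le1+2\gamma/3$.
\hfill$\square$

\medskip\noindent\textbf{Lemma 2.}
\textit{There are $C,\nu>0$, depending only on $\gamma$, such that $g_k^\infty-g_k(R)$ and $g_k^\mathrm{cl}-g_k(R)$ lie between $0$ and $CR^{-\nu}$.}
\medskip

\noindent\textit{Proof.}
We use the hole-filling argument of elliptic theory~\cite{Widman71}.
Let $\xi$ and $g$ be the quantities $\xi_k$ and $g_k$ for a larger cube or for the whole cluster.
Then $g\ge g_k(R)$, and $A(\xi)=g\le1$ because $y_k^2\le q_t$.
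Let $e(\rho)$ be the contribution to $A(\xi)$ from tetrahedra centered outside the cube of half-width $\rho$.

For $8\le\rho\le R/2$, take a cutoff $\chi$ with gradient $O(1/\rho)$ that equals one up to half-width $\rho+2$ and zero beyond $2\rho-2$.
Put $\psi=\chi(\xi-\bar\xi)$, where $\bar\xi$ is the mean of $\xi$ between these two half-widths.
The field $\xi-\psi$ is constant inside half-width $\rho$ and equals $\xi$ outside $2\rho$.
Each term of $A$ lies between $q_v$ and $(1+\gamma)q_v$.
By the discrete Poincar\'e inequality, the shell between $\rho$ and $2\rho$ therefore contributes at most $K[e(\rho)-e(2\rho)]$ to $A(\xi-\psi)$, with $K$ depending only on $\gamma$.

Now $A(\xi,\xi-\psi)=y_k(\xi-\psi)=0$.
The Cauchy--Schwarz inequality on the shell turns this into
\[
e(2\rho)\le\sqrt K\,[e(\rho)-e(2\rho)].
\]
So $e$ decreases by a fixed factor each time $\rho$ doubles, and $e(\rho)=O(\rho^{-\nu})$ for some $\nu>0$.
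Taking $\rho=R/2$, we find
\[
g_k(R)\ge2y_k(\psi)-A(\psi)=g-A(\xi-\psi)\ge g-(K+1)\,e(R/2).
\]
The bound is uniform in the larger region, and small $R$ is covered by increasing $C$.
\hfill$\square$

\subsection{Backtracking rate}
We first relate $\Pb$ to the measure $\pi$ by Kac's formula~\cite{Kac47}.
It states that, during an excursion from the closed set, the mean number of visits to $dX$ is $\pi(dX)/\pi(\mathrm{closed})$, provided the reversed chain can reach the closed set from $X$.
Other configurations are not visited.
The reversed chain is our chain with the direction of the head turned.

The proviso holds whenever $\mathcal H$ is below a positive threshold depending on $L$, $J$ and $b$.
In that case all spins are nearly collinear and all tetrahedra obey the ice rule.
In each tetrahedron, match every site with one of opposite color, and follow this matching from the head.
The resulting circuit passes through an even number of tetrahedra.
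The color changes at each passage, and otherwise only at the head and the tail.
The circuit must therefore contain the tail.
The head follows it with positive probability, because $p_{kl}>0$ for $k\ne l$, and $u$ grows by a bounded factor in each of at most $\Ns$ steps.
The configurations above the threshold have a probability exponentially small in $1/T$.
Up to this error, $\Pb$ is the probability of a bounce in one step started from $\pi$.

The zeros of $\mathcal H$ are the collinear configurations with the ice rule in every tetrahedron.
By Eq.~(\ref{eq:harm}) they are nondegenerate apart from global rotations.
Laplace's method then shows that $u/\sqrt T$ becomes Gaussian for each color pattern.
Since $\delta'-\delta=O(u^4)$, operation (iv) causes a bounce with probability $O(T)$.
It remains to bound the probability that the weights violate the triangle inequalities.

For (b), fix $t$, the tail, the colors outside $t$, and a triple of states.
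By Eq.~(\ref{eq:transport}), the spins outside $\Lambda$ have the limiting distribution induced by $e^{-4bA/T}$, reweighted by $w_1+w_2+w_3$.
Under the Gaussian weight $e^{-4bA/T}$, each component of $y_k$ has variance $Tg_k^\mathrm{cl}/8b$.
Given the spins outside $\Lambda$, it has variance $Tg_k(R)/8b$, and the conditional mean is $\mu_k$.
Hence $X_k=2J|\mu_k|^2/(TD_k)$ is exponentially distributed with mean
\[
m_k=\frac{\gamma\,[g_k^\mathrm{cl}-g_k(R)]}{D_k}\le\frac{g_k^\mathrm{cl}-g_k(R)}{g_k(R)} .
\]

The value $g_k(R)$ depends only on the pairings of tetrahedra meeting the cube, which we may extend to the infinite lattice.
By Lemmas 1 and 2, there is an $R_0$ such that $R\ge R_0$ implies $D_l\le1.995D_k$ and $m_k\le C'R^{-\nu}\le1$.
Put $\eta=\ln(2/1.995)$.
If all three $X_k$ are below $\eta$, then
\[
w_k\le\frac1{\min D}\le\frac{2e^{-\eta}}{\max D}<w_l+w_m ,
\]
and rule~(\ref{eq:p}) applies.
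The opposite event has Gaussian probability at most $3\exp(-\eta R^\nu/C')$.
The reweighting increases this by at most a factor of two, since $w_k\le1/D_k$ and the mean of $w_k$ is $1/[D_k(1+m_k)]$.
The bound is uniform in everything that we fixed, which proves (b).

In the global version, $\bar u=0$ and $w_k=1/D_k$.
The triangle inequalities then hold whenever $\max D<2\min D$.
For large $L$ this follows from Lemmas 1 and 2 with $R=L/2-2$.

For $b\ge J/28$, that is $\gamma\le14$, there is a direct argument valid for all $L\ge2$.
Setting $\gamma=0$ can only increase $g_k^\mathrm{cl}$.
At $\gamma=0$, the $3\Ns/2$ values of $g^\mathrm{cl}_k$ for all tetrahedra and modes are equal by symmetry.
They sum to the rank $\Ns-1$ of $\sum_vq_v$, so $g_k^\mathrm{cl}<2/3$.
For a lower bound, put $f_i=h_i$ on $t$, put $h_i/4$ on the two sites of $v_i$ not paired with $i$, and set $f=0$ elsewhere.
Each $v_i$ contributes $(9+\gamma)/16$ to $A$, and eight second neighbors contribute $(3+\gamma)/64$ each.
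Thus
\[
g_k^\mathrm{cl}\ge\frac{32}{53+3\gamma}>\frac13 ,
\]
and again $\max D<2\min D$.

In both cases $\Pb=O(T)$.
The mean number of steps per loop is at most $1/\pi(\mathrm{closed})$, which has a finite limit by Laplace's method.
The mean number of bounces per loop is therefore $O(T)$ as well.
This proves (c).

\subsection{Comparison with the three flips}
We now prove the Proposition.
The loops of Ref.~\cite{STM11} pass through each tetrahedron at most once.
They are selected from the colors, with equal probabilities for a move and its reverse.
The axis is computed from a set of spins off the loop.
To harmonic order, this restricts each component of $u$ to the hyperplane $\mathcal U$ on which its sum over that set vanishes.
On the loop, \textit{flip xyz} leaves $u$ unchanged, \textit{flip parallel} reverses its sign, and \textit{rotate} permutes it cyclically.
All three maps are orthogonal and preserve $\mathcal U$.

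Let $M$ and $M'$ be the matrices of $\sum_v(q_v+\gamma z_v^2)$ before and after the flip, both expressed in the initial variables.
They are positive semidefinite with norm at most $2(1+\gamma)$.
For two sites of a tetrahedron, $M_{ij}=(\gamma\sigma_i\sigma_j-1)/4$.

For each loop site $i$, let $j$ be the off-loop site of opposite color in the tetrahedron preceding $i$.
The entry $M_{ij}$ changes in magnitude by $\gamma/2$ under \textit{flip xyz} and by $1/2$ under \textit{flip parallel}.
Under \textit{rotate} it changes by $(1+\gamma)/4$, because the shifted spin no longer shares a tetrahedron with $j$.
In every case the Frobenius norm satisfies
\[
\|M'-M\|_\mathrm{F}^2\ge\ell\min(1,\gamma)^2/2 .
\]
Restriction to a hyperplane lowers this squared norm by at most $2\|M'-M\|^2\le8(1+\gamma)^2$.
Since $\|M+M'\|\le4(1+\gamma)$, the eigenvalues $\lambda_a$ of $(M+M')^{-1}(M'-M)$, with both matrices restricted to $\mathcal U$, obey
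\begin{equation}
\sum_a\lambda_a^2\ge\frac{\ell\min(1,\gamma)^2}{32(1+\gamma)^2}-\frac12 .
\label{eq:lambda}
\end{equation}

As $T\to0$, the two ice states have weights $Z=1/\det M$ and $Z'=1/\det M'$, with determinants taken on $\mathcal U$.
In the same normalization, the accepted weight is the integral of the smaller of the two Gaussians.
Bounding the minimum by the geometric mean, we find that it is at most
\[
\frac1{\det[(M+M')/2]}=\sqrt{ZZ'}\prod_a(1-\lambda_a^2)^{1/2}\le\frac{Z+Z'}2\exp\Big(-\frac12\sum_a\lambda_a^2\Big).
\]
We sum over states and loops of length $\ell$ with the symmetric selection probabilities, and insert Eq.~(\ref{eq:lambda}).
This gives Eq.~(\ref{eq:old}).

\section{Summary}
We have constructed a loop update for the bilinear-biquadratic pyrochlore antiferromagnet that is exact at all temperatures and keeps every loop it forms.
After the harmonic fluctuations are integrated out, the weights of the three ice configurations of a tetrahedron differ by less than a factor of two for every $b>0$.
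As a result, backtracking at $T\to0$ is suppressed as a stretched exponential in the radius of the relaxed region, uniformly in the system size, and it disappears in the global version.
In contrast, the three earlier flips have acceptance rates that decay exponentially with the loop length.

Our bounds concern the limit $T\to0$ at fixed size, and we have not evaluated $R_0$, $L_0$, $c$ or $\nu$.
They do not bound autocorrelation times, and one step costs more than the flip of one spin.
The radius that minimizes the computing time at a given temperature remains to be determined by simulation.

\end{document}
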